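\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}

\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Geography of Milnor fibers]{Positive definite Milnor fibers and the geography of smoothings of surface singularities}
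\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which pairs of integers occur as the geometric genus $p_g$ and the Milnor number $\mu$ of a smoothing of a normal surface singularity. The only constraint is the Hodge-theoretic bound $\mu\geq 2p_g$, and this remains so for Gorenstein singularities whose link is a rational homology sphere. In particular, there are simply connected Milnor fibers with positive definite intersection form of every even rank. It follows that Durfee's conjectural bound on the signature, which Wahl showed to fail in general, cannot be replaced by any nontrivial linear inequality between the inertia indices. The examples come from elliptic surfaces with one very long cycle of rational curves.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By the Hodge index theorem, the intersection form of a smooth complex projective surface $Y$ has $2p_g(Y)+1$ positive and $h^{1,1}(Y)-1$ negative squares. These two numbers are not independent, since the Bogomolov--Miyaoka--Yau inequality forces $h^{1,1}(Y)>p_g(Y)$.\\

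The first of these statements has a local version. Let $(X,0)$ be a normal complex surface singularity of geometric genus $p_g$, and let $F$ be the Milnor fiber of a smoothing of $(X,0)$. Write $(\mu_+,\mu_0,\mu_-)$ for the inertia indices of the intersection form on $H_2(F;\bR)$, so that $\mu=\mu_++\mu_0+\mu_-$ is the Milnor number and $\sigma=\mu_+-\mu_-$ is the signature. By work of Durfee \cite{Du}, Wahl \cite{Wa} and Steenbrink \cite{St}, one has $\mu_++\mu_0=2p_g$, and therefore
\begin{equation}\label{trivial}
\mu\geq 2p_g .
\end{equation}

In the classical examples $\mu_-$ is much larger than $\mu_+$, and Durfee conjectured in \cite{Du} that $\sigma\leq 0$ for every smoothing; equivalently, $\mu+\mu_0\geq 4p_g$. This holds for hypersurfaces and for Gorenstein singularities with unimodular resolution lattice, by Koll\'ar--N\'emethi \cite{KN}, and for complete intersections, by Enokizono \cite{En}. It fails in general: Wahl \cite[p.~240]{Wa} found a smoothing with $p_g=1$, $\mu=3$ and $\sigma=1$. As pointed out in \cite{KN}, the conjectured inequality is nevertheless true in most examples, and what governs the sign of $\sigma$ is not understood. One is thus led to the following.

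\begin{problem}[Geography of smoothings]\label{prob}
Which pairs $(p_g,\mu)$ occur for smoothings of normal, resp.\ Gorenstein, surface singularities? Which linear inequalities between $\mu_+$, $\mu_0$ and $\mu_-$ hold in place of Durfee's?
\end{problem}

For $p_g=1$, the bound \eqref{trivial} is attained by certain triangle singularities \cite{Lo,P3}. For large $p_g$, smoothings of positive signature are obtained by sweeping out cones over smooth projective surfaces of positive index, but all of these satisfy $\mu_+\leq 2\mu_-$; see Section \ref{known} and Example \ref{smoothC}. To our knowledge, no positive definite Milnor fiber with $\mu>2$ has been constructed before.\\

In this paper we solve Problem \ref{prob}. Our main result is:

\begin{thm}\label{main}
Let $k,l\geq 0$ be integers, not both zero. There is a normal Gorenstein surface singularity of geometric genus $k$, whose link is a rational homology sphere, and which has a smoothing with simply connected Milnor fiber and
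\[
(\mu_+,\mu_0,\mu_-)=(2k,0,l).
\]
\end{thm}

\begin{corollary}\label{cor}
\begin{itemize}
\item[(a)] A pair $(p_g,\mu)$ of non-negative integers comes from a smoothing of a normal surface singularity if and only if $\mu\geq 2p_g$. If $\mu>0$, the singularity can be taken to be Gorenstein.
\item[(b)] A triple $(\mu_+,\mu_0,\mu_-)$ of non-negative integers comes from a smoothing of a normal surface singularity with rational homology sphere link if and only if $\mu_0=0$ and $\mu_+$ is even.
\item[(c)] If $a\mu_++b\mu_0+c\mu_-$ is bounded from below on the set of all smoothings of Gorenstein normal surface singularities, with $a,b,c\in\bR$, then $a,b,c\geq 0$.
\end{itemize}
\end{corollary}

For instance, no inequality $\mu+\mu_0\geq (2+\varepsilon)p_g-C$ with $\varepsilon>0$ holds for all Gorenstein smoothings, whatever the constant $C$.

\medskip

For $l>10k$, Theorem \ref{main} is witnessed by well-known hypersurface singularities. The range $0\leq l\leq 10k$ is covered by a two-parameter family. For integers $k,n\geq 1$, set
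\begin{equation}\label{ab}
\alpha=(6k-5)n+6,\qquad \beta=(k-1)n+1 .
\end{equation}
Let $X_{k,n}$ be the weighted homogeneous normal surface singularity whose star-shaped resolution has a central rational $(-1)$-curve and three arms, with continued fractions $2$, $3$ and $\alpha/\beta$.

\begin{thm}\label{family}
The singularity $X_{k,n}$ is Gorenstein, of geometric genus $k$. It is smoothable if and only if $n\leq 10k+1$. In that case it has a smoothing whose Milnor fiber $F$ is simply connected, with
\[
(\mu_+,\mu_0,\mu_-)=(2k,\ 0,\ 10k+1-n),
\]
and $H_2(F;\bZ)$ is an even lattice with discriminant group $\bZ/n$.
\end{thm}

\begin{example}
The singularity $X_{1,n}$ is the triangle singularity $D_{2,3,n+6}$, and the bound $n\leq 11$ is the known condition $p+q+r\leq 22$ for smoothing $D_{p,q,r}$; see \cite{Lo,P3}. The first definite case beyond these is $X_{2,21}$. Its minimal resolution consists of a cuspidal rational $(-1)$-curve meeting a smooth rational $(-22)$-curve, and it has $p_g=2$ and $\mu=\sigma=4$.
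\end{example}

\begin{remark}
There are infinitely many primes of the form $10k+1$. So the unimodularity assumption in the theorem of Koll\'ar--N\'emethi cannot be relaxed to the assumption that the resolution lattice has prime determinant.
\end{remark}

\begin{remark}
We do not determine all triples $(\mu_+,\mu_0,\mu_-)$ with $\mu_0>0$. For these, we only obtain the statement about linear inequalities in Corollary \ref{cor}(c).
\end{remark}

The proof combines two known constructions. The first is Pinkham's method of smoothings of negative weight \cite{P2}, which was applied to K3 surfaces in \cite{Lo,P3} and to rational surfaces in \cite{SSW}. The second associates an elliptic surface to a plane tree with loops attached to its leaves; it goes back to Stothers \cite{Sto} and Shioda \cite{Sh}, and the positive definite transcendental lattices of several series of such surfaces were computed by Degtyarev \cite{De}. What has to be found is a series in which one star-shaped curve supports an ample divisor and spans all of $H^{1,1}$, and for which Pinkham's degeneration has a normal central fiber.

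\medskip

Section \ref{back} collects the facts we need on smoothings and on weighted homogeneous singularities, and treats the range $l>10k$. In Section \ref{neg} we recall Pinkham's construction and compute the inertia indices of its Milnor fiber. The singularities $X_{k,n}$ and their smoothings are studied in Section \ref{new}, which ends with the proofs of Theorem \ref{main} and Corollary \ref{cor}.

\section{Invariants of surface singularities and their smoothings}\label{back}

\subsection{Inertia indices}
Let $(X,0)$ be a normal surface singularity with link $L$, and let $\widetilde X\to X$ be a resolution with $s$ irreducible exceptional curves and canonical cycle $K$. The numbers $p_g=h^1(\cO_{\widetilde X})$ and $K^2+s$ are independent of the resolution. Every smoothing of $(X,0)$ satisfies
\begin{equation}\label{DS}
\mu_0=b_1(L),\qquad \mu_++\mu_0=2p_g .
\end{equation}
If $(X,0)$ is Gorenstein, then in addition
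\begin{equation}\label{Steen}
\mu_-=10p_g+K^2+s-b_1(L).
\end{equation}
See \cite{Du,Wa,St}, or the introduction of \cite{KN}. In particular, a Gorenstein singularity is not smoothable if the right-hand side of \eqref{Steen} is negative.

\subsection{Weighted homogeneous singularities}\label{wh}
Let $C$ be a smooth projective curve, and let
\[
\Delta=\Delta_0-\sum_i \frac{\beta_i}{\alpha_i}P_i
\]
be a $\bQ$-divisor of positive degree on $C$. Here $\Delta_0$ is integral, the points $P_i$ are distinct, and $0<\beta_i<\alpha_i$ are coprime integers. Set
\[
A(C,\Delta)=\bigoplus_{m\geq 0}H^0(C,\cO_C(\fl{m\Delta})).
\]
We use the following results of Pinkham \cite{P1} and, for (iii), Watanabe \cite{Wat}.
\begin{itemize}
\item[(i)] $\Spec A(C,\Delta)$ is a normal surface, smooth away from its vertex. It has a star-shaped resolution with central curve $C$ of self-intersection $-\deg\Delta_0$, and with arms given by the Hirzebruch--Jung continued fractions of the $\alpha_i/\beta_i$.
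\item[(ii)] The geometric genus of the vertex is $\sum_{m\geq 0}h^1(C,\cO_C(\fl{m\Delta}))$.
\item[(iii)] $A(C,\Delta)$ is Gorenstein if and only if $K_C+\sum_i(1-1/\alpha_i)P_i-a\Delta$ is an integral principal divisor for some $a\in\bZ$.
\end{itemize}

\subsection{Known cases of the geography problem}\label{known}
The rational double points $A_l$ realize the triples $(0,0,l)$ with $l\geq 1$. The smoothable triangle singularities $D_{p,q,r}$ realize the triples $(2,0,22-p-q-r)$; see \cite{Lo,P3}. In every genus, large Milnor numbers are provided by members of Arnold's series $E$, $Z$ and $J$. We include the verification for completeness.

\begin{lemma}\label{hyp}
Theorem \ref{main} holds for $k\geq 1$ and $l>10k$.
\end{lemma}

\begin{proof}
Consider the singularity $z^2+\varphi(x,y)=0$, with $\varphi$ taken from the following table.
\[
\begin{array}{l|l|l}
\varphi & \mu & \xi\\ \hline
y^4+xy^3+x^{6k} & 12k+1 & 2k+2/3\\
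y^3+x^{6k+2} & 12k+2 & 2k+2/3\\
y^4+xy^3+x^{6k+1} & 12k+3 & 2k+1\\
y^3+x^{2k+1}y^2+x^{6k+3+p}\quad (p\geq 0) & 12k+4+p & 2k+1
\end{array}
\]
All these germs are convenient and Newton non-degenerate, and $\mu$ is given by Kouchnirenko's formula \cite{Ko}. The number $\xi$ is defined by requiring that $(\xi,2)$ lie on the Newton diagram of $\varphi$.

For a convenient non-degenerate germ in three variables, $p_g$ is the number of points of $\bZ_{>0}^3$ on or below the Newton diagram \cite{MT}, and the link is a rational homology sphere if none of them lies on the diagram \cite{Sa}. In our case these points are the $(i,j,1)$ for which $(2i,2j)$ lies on or below the diagram of $\varphi$. This means $j=1$ and $2i\leq\xi$. Since $2k<\xi<2k+2$, there are exactly $k$ such points, and none is on the diagram. By \eqref{DS}, the inertia indices are $(2k,0,\mu-2k)$. Every value $\mu>12k$ appears in the table, and the Milnor fiber of an isolated hypersurface singularity in $\bC^3$ is simply connected.
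\end{proof}

\section{Smoothings of negative weight}\label{neg}

The construction in this section is due to Pinkham \cite{P2}; see also \cite{Lo} and \cite[Section 8]{SSW}. We give proofs in the form needed later.

\subsection{Star-shaped pairs}
Let $Y$ be a smooth projective surface with $b_1(Y)=0$. Let $D\subset Y$ be a simple normal crossing curve, consisting of a smooth irreducible curve $C$ and finitely many disjoint chains of smooth rational curves of self-intersection $\leq -2$. We assume that each chain meets $C$ in exactly one point, which lies on an end component of the chain. Contracting the chains gives a morphism $\rho:Y\to S$ to a projective surface with cyclic quotient singularities, all of which lie on $\bar C=\rho(C)$. We call $(Y,D)$ a {\it star-shaped pair} if the $\bQ$-Cartier divisor $\bar C$ is ample.

For such a pair, put
\[
H=\rho^*\bar C,\qquad \Delta=H|_C,\qquad U=Y\setminus D=S\setminus\bar C .
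\]
Thus $\Delta$ is a $\bQ$-divisor of degree $\bar C^2>0$ on $C$, defined up to an integral principal divisor, and $\cO_C(\fl{m\Delta})=\cO_Y(\fl{mH})|_C$. Since $\rho_*\cO_Y(\fl{mH})=\cO_S(m\bar C)$, we may restrict sections of $\cO_S(m\bar C)$ to $C\simeq\bar C$.

\begin{lemma}\label{seq}
For every $m\in\bZ$, restriction gives an exact sequence
\[
0\to\cO_S((m-1)\bar C)\to\cO_S(m\bar C)\to\cO_C(\fl{m\Delta})\to 0 .
\]
\end{lemma}

\begin{proof}
A section restricts to zero exactly when its pole along $\bar C$ has order less than $m$. It remains to check surjectivity at the singular points of $S$. Near such a point, $S$ is analytically the toric surface of a plane cone, $\bar C$ corresponds to a boundary ray with primitive generator $e_0$, and $\rho$ is toric. Let $e_1$ generate the ray of the exceptional curve meeting $C$. Let $\psi$ be the linear form with $\psi(e_0)=1$ which vanishes on the other boundary ray; its values on the ray generators are the coefficients of $H$.

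A local generator of $\cO_C(\fl{m\Delta})$ is the restriction of a monomial $\chi^w$ with
\[
(w+m\psi)(e_0)=0,\qquad (w+m\psi)(e_1)\geq 0 .
\]
These two conditions imply that $w+m\psi$ is non-negative on the whole cone. Hence $\chi^w$ is a local section of $\cO_S(m\bar C)$.
\end{proof}

\subsection{Property (S) and first examples}

\begin{definition}
A star-shaped pair $(Y,D)$ has {\it property (S)} if the restriction maps
\[
\res_m:H^0(S,\cO_S(m\bar C))\to H^0(C,\cO_C(\fl{m\Delta}))
\]
are surjective for all $m\geq 0$.
\end{definition}

\begin{proposition}\label{pink}
Let $(Y,D)$ be a star-shaped pair with property (S). Let $g$ be the genus of $C$, and let $r$ be the number of irreducible components of $D$. Then the vertex of $\Spec A(C,\Delta)$ has a smoothing whose Milnor fiber has interior diffeomorphic to $U$, and
\begin{equation}\label{inertia}
(\mu_+,\mu_0,\mu_-)=\big(2p_g(Y),\ 2g,\ h^{1,1}(Y)-r\big).
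\end{equation}
\end{proposition}

\begin{proof}
Since $\bar C$ is ample, $R=\bigoplus_{m\geq 0}H^0(S,\cO_S(m\bar C))$ is a finitely generated graded domain. Let $u\in R_1$ be the element given by the constant function $1$. The morphism $u:\Spec R\to\bC$ is flat and $\bC^*$-equivariant. By Lemma \ref{seq} and property (S), its central fiber has coordinate ring $R/uR=A(C,\Delta)$. Every other fiber is isomorphic to $\Spec R/(u-1)=U$, which is smooth. So $u$ is a smoothing.

To identify the Milnor fiber, choose homogeneous generators $z_i$ of $R$, of degrees $w_i>0$, and a common multiple $N$ of the $w_i$. Use $\theta=\sum_i|z_i|^{2N/w_i}$ as a distance function. For all small $\delta>0$, the level set $\{\theta=1\}$ is transverse to $u^{-1}(\delta)$, and the Milnor fiber is $\{u=\delta,\ \theta\leq 1\}$. The action of $\bR_{>0}$ carries it to $\{u=1,\ \theta\leq\delta^{-2N}\}$, and shows that the proper function $\theta|_U$ has no large critical values. Hence $U$ is obtained from the Milnor fiber by adding an open collar.

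By duality, $H_2(U)\simeq H^2(Y,D)$. With real coefficients, there is an exact sequence
\[
0\to H^1(D)\to H^2(Y,D)\to H^2(Y)\to H^2(D),
\]
and the intersection form of $U$ is pulled back from $H^2(Y)$. The image of $H^2(Y,D)$ is the orthogonal complement of the span $V$ of the components of $D$. Now $V$ is the orthogonal sum of the positive line $\bR H$ and the negative definite span of the chains, so it is non-degenerate of type $(1,r-1)$. By the Hodge index theorem, $V^\perp$ is non-degenerate of type $(2p_g(Y),h^{1,1}(Y)-r)$. The radical is therefore $H^1(D)$, which has dimension $2g$.
\end{proof}

\begin{example}\label{smoothC}
Assume there are no chains, so that $D=C$ is a smooth ample curve. Property (S) holds if $H^1(Y,\cO_Y(mC))=0$ for all $m\geq 0$.
\begin{itemize}
\item[(a)] A conic in $\bP^2$ gives the triple $(0,0,0)$.
\item[(b)] A smooth ample curve of genus $g\geq 2$ on a K3 surface gives $(2,2g,19)$. Here $\Delta=K_C$, so the singularity is Gorenstein.
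\end{itemize}
If $p_g(Y)>0$, the inequality $c_1^2\leq 3c_2$ reads $h^{1,1}(Y)-1\geq p_g(Y)$. So without chains one always has $\mu_+\leq 2\mu_-$.
\end{example}

For large $m$, the surjectivity of $\res_m$ is automatic.

\begin{lemma}\label{KV}
Let $(Y,D)$ be a star-shaped pair with $K_S\sim c\,\bar C$ for some $c\in\bZ$. Then $\res_m$ is surjective for $m\geq c+2$.
\end{lemma}

\begin{proof}
The surface $S$ has quotient singularities, and $(m-1)\bar C-K_S$ is ample. By the Kawamata--Viehweg vanishing theorem for $\bQ$-Cartier Weil divisors on a log terminal variety \cite[Theorem 1-2-5]{KMM}, we have $H^1(S,\cO_S((m-1)\bar C))=0$. Now apply Lemma \ref{seq}.
\end{proof}

\section{Gorenstein smoothings with small negative index}\label{new}

Throughout this section we fix integers $k,n\geq 1$, take $\alpha,\beta$ as in \eqref{ab}, and set
\[
\eta=\frac{n}{6\alpha}.
\]
From $\alpha=6\beta+n$ and the definition of $\alpha$ we get
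\begin{equation}\label{eta}
\frac{\beta}{\alpha}=\frac16-\eta,\qquad (6k-5)\eta=\frac16-\frac1\alpha,\qquad (6k+1)\eta=\frac16+\frac{n-1}{\alpha}.
\end{equation}
Also $(6k-5)\beta=(k-1)\alpha+1$, so $\alpha$ and $\beta$ are coprime.

\subsection{The singularities $X_{k,n}$}
Choose four distinct points $P_0,\dots,P_3\in\bP^1$, and let
\begin{equation}\label{Delta}
\Delta_{k,n}=-2P_0+\tfrac12P_1+\tfrac23P_2+\big(\tfrac56+\eta\big)P_3 .
\end{equation}
This divisor has degree $\eta>0$, and it equals $\Delta_0-\frac12P_1-\frac13P_2-\frac\beta\alpha P_3$ with $\Delta_0$ integral of degree $1$. So $X_{k,n}$ is the vertex of $\Spec A(\bP^1,\Delta_{k,n})$. Its link is a rational homology sphere, since the exceptional curve is a tree of rational curves.

\begin{lemma}\label{deg}
Let $d(m)=\deg\fl{m\Delta_{k,n}}$. For $0\leq m\leq 6k-5$ one has
\[
d(m)=\begin{cases}
\ \ 0&\text{if } m\equiv 0 \pmod 6,\\
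-2&\text{if } m\equiv 1\pmod 6,\\
-1&\text{otherwise.}
\end{cases}
\]
For $m>6k-5$ one has $d(m)\geq -1$.
\end{lemma}

\begin{proof}
We have $d(m)=-2m+\fl{m/2}+\fl{2m/3}+\fl{5m/6+m\eta}$. Let $d_0(m)$ be the same expression with $\eta$ replaced by $0$. It is periodic of period $6$, and it takes the values displayed in the statement. Clearly $d(m)\geq d_0(m)$ for $m\geq 0$. If $0\leq m\leq 6k-5$, then $m\eta<1/6$ by \eqref{eta}, so $d(m)=d_0(m)$. If $m>6k-5$ and $m\equiv 1\pmod 6$, then $m\geq 6k+1$, so $m\eta\geq 1/6$. As the fractional part of $5m/6$ is $5/6$, this gives $d(m)\geq d_0(m)+1=-1$.
\end{proof}

\begin{proposition}\label{inv}
The singularity $X_{k,n}$ is Gorenstein, with $p_g=k$ and $K^2+s=1-n$. It is not smoothable if $n>10k+1$.
\end{proposition}

\begin{proof}
By Lemma \ref{deg}, the only contributions to the sum in Section \ref{wh}(ii) come from $m=1,7,\dots,6k-5$, and each of them is $1$. Hence $p_g=k$.

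Let $a=6k-5$. By \eqref{eta}, the fractional part of $a\Delta_{k,n}$ is $\frac12P_1+\frac23P_2+(1-\frac1\alpha)P_3$. Its integral part has degree $d(a)=-2$, so it is a canonical divisor of $\bP^1$. By Section \ref{wh}(iii), $X_{k,n}$ is Gorenstein.

The continued fraction of $\alpha/\beta$ is $[n+6]$ if $k=1$. If $k\geq 2$, it is $[7,2,\dots,2,n+1]$, with $k-2$ entries equal to $2$ between the first and the last. Blow down the central curve, and then the two short arms. This turns the first curve $E_1$ of the long arm into a cuspidal rational curve, and increases its self-intersection by $6$. We obtain a resolution with $s=k$ curves $E_1,\dots,E_k$.

If $k=1$, then $E_1^2=-n$ and $K=-E_1$. If $k\geq 2$, the adjunction formula gives $K\cdot E_1=1$, $K\cdot E_k=n-1$, and $K\cdot E_i=0$ otherwise, whence $K=-\sum_i(k+1-i)E_i$. In both cases $K^2=1-n-k$. So the right-hand side of \eqref{Steen} is $10k+1-n$, which proves the last assertion.
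\end{proof}

\subsection{Elliptic surfaces with a long cycle}
We refer to \cite{SS} for the standard facts on elliptic surfaces used below.

\begin{proposition}\label{ell}
Assume that $n\leq 10k+1$. There is a relatively minimal elliptic surface $Y\to\bP^1$ with a section and with $\chi(\cO_Y)=k+1$, whose singular fibers are one fiber of type $II^*$, one fiber of type $I_n$, and $12k+2-n$ further fibers of type $I_1$.
\end{proposition}

We first construct the $j$-invariant of $Y$, by a variant of the trees used in \cite{Sto,Sh,De}.

\begin{lemma}\label{J}
Assume that $n\leq 10k+1$. There is a rational function $J:\bP^1\to\bP^1$ of degree $12k+2$ whose ramification over $0$, $1$ and $\infty$ is given, respectively, by the partitions
\[
(3^{4k},2),\qquad (2^{6k+1}),\qquad (n,1^{12k+2-n}).
\]
\end{lemma}

\begin{proof}
Take a plane tree with $2k+1$ leaves and $2k-1$ trivalent vertices. Subdivide one edge by a bivalent vertex, and attach a small loop to each leaf. The resulting connected plane graph has $4k$ trivalent vertices, one bivalent vertex and $6k+1$ edges. Its faces are the $2k+1$ monogons inside the loops and the outer face, which therefore has $(12k+2)-(2k+1)=10k+1$ sides.

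On the set of $12k+2$ half-edges, let $\gamma_0$ be the rotation around the vertices, let $\gamma_1$ exchange the two halves of each edge, and let $\gamma_\infty=(\gamma_0\gamma_1)^{-1}$. The group generated by $\gamma_0$ and $\gamma_1$ is transitive. The cycles of $\gamma_\infty$ correspond to the faces, so $\gamma_\infty$ is a single cycle of length $10k+1$ together with $2k+1$ fixed points. Write
\[
\gamma_\infty=\gamma'_\infty\tau_1\cdots\tau_l,\qquad l=10k+1-n,
\]
where $\gamma'_\infty$ is an $n$-cycle and the $\tau_i$ are transpositions. By the Riemann existence theorem, there is a connected cover of $\bP^1$ with monodromy $\gamma_0,\gamma_1,\gamma'_\infty$ over $0,1,\infty$, and with monodromy $\tau_1,\dots,\tau_l$ over $l$ other points. Its ramification divisor has degree
\[
(8k+1)+(6k+1)+(n-1)+l=2(12k+2)-2,
\]
so the covering curve has genus $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ell}]
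Choose the coordinate $t$ on the source of $J$ so that the double zero of $J$ is $t=\infty$. Then
\[
J=f^3/h,\qquad J-1=g^2/h,\qquad h=f^3-g^2,
\]
for pairwise coprime polynomials $f,g,h\in\bC[t]$ of degrees $4k$, $6k+1$ and $12k+2$. The polynomial $h$ has one root of multiplicity $n$, and its other roots are simple. Let $Y$ be the relatively minimal elliptic surface defined by
\[
y^2=x^3-3f(t)\,x+2g(t).
\]
The discriminant is a nonzero constant multiple of $h$. Since $f$ does not vanish at the roots of $h$, a root of multiplicity $e$ gives a fiber of type $I_e$. Regard $f,g,h$ as sections of $\cO_{\bP^1}(4k+4)$, $\cO_{\bP^1}(6k+6)$ and $\cO_{\bP^1}(12k+12)$. They vanish at $\infty$ to orders $4$, $5$ and $10$. Hence the equation is everywhere minimal, the fiber at $\infty$ has type $II^*$, and $\chi(\cO_Y)=k+1$.
\end{proof}

The surface $Y$ is simply connected. If $\Phi$ denotes the fiber at $\infty$ and $O$ the zero section, then
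\begin{equation}\label{Yinv}
K_Y\sim(k-1)\Phi,\quad O^2=-(k+1),\quad p_g(Y)=k,\quad h^{1,1}(Y)=10k+10 .
\end{equation}

\subsection{Construction of the smoothing}
We continue to assume that $n\leq 10k+1$. Write
\[
\Phi=6C+3A+(4B_1+2B_2)+(5G_1+4G_2+3G_3+2G_4+G_5),
\]
where $C$ meets $A$, $B_1$ and $G_1$, and the section $O$ meets $G_5$. Let $\Theta_0,\dots,\Theta_{n-1}$ be the components of the fiber of type $I_n$, in cyclic order, with $\Theta_0$ meeting $O$. We define $D$ to be the union of $C$ and the three chains
\begin{equation}\label{chains}
(A),\qquad (B_1,B_2),\qquad (G_1,\dots,G_5,O,\Theta_0,\dots,\Theta_{n-2}).
\end{equation}
For $n=1$ the last chain ends with $O$. The component $\Theta_{n-1}$ that we leave out is a neighbor of $\Theta_0$, and this is why the last configuration is a chain. All curves in \eqref{chains} are smooth and rational, of self-intersection $\leq -2$, and $D$ has
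\begin{equation}\label{r}
r=n+9
\end{equation}
irreducible components.

\begin{proposition}\label{pair}
The pair $(Y,D)$ is star-shaped, with $\Delta=\Delta_{k,n}$, and it has property (S).
\end{proposition}

\begin{proof}
We claim that $H=\rho^*\bar C$ is given by
\begin{equation}\label{H}
H=\frac16\Phi+\eta\Big(\sum_{j=1}^5 jG_j+6\,O\Big)+\sum_{j=0}^{n-2}\frac{n-1-j}{\alpha}\,\Theta_j .
\end{equation}
The coefficient of $C$ on the right is $1$, so we must check that the right-hand side is orthogonal to all curves in \eqref{chains}. This is clear for $A$, $B_1$, $B_2$ and the $G_j$. For the $\Theta_j$ it follows from $6\eta=n/\alpha$. The intersection number with $O$ is
\[
\frac16+5\eta-6(k+1)\eta+\frac{n-1}{\alpha},
\]
which vanishes by \eqref{eta}. This proves \eqref{H}.

The coefficients of $A$, $B_1$ and $G_1$ in $H$ are $\frac12$, $\frac23$ and $\frac56+\eta$, and $C^2=-2$. Hence $H|_C=\Delta_{k,n}$, and $\bar C^2=\eta>0$. The divisor $H$ is effective with support $D$. An irreducible curve disjoint from $D$ would be disjoint from $\Phi$, hence a component of another fiber. But irreducible fibers meet $O$, and for $n\geq 2$ the curve $\Theta_{n-1}$ meets $\Theta_0$. So $H$ has positive degree on every irreducible curve not contained in $D$, and $\bar C$ is ample by the Nakai--Moishezon criterion.

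It remains to prove property (S). Since $\rho_*\Phi=6\bar C$, formula \eqref{Yinv} gives $K_S\sim(6k-6)\bar C$. By Lemma \ref{KV}, $\res_m$ is surjective for $m\geq 6k-4$. Let $0\leq m\leq 6k-5$. By Lemma \ref{deg}, the target of $\res_m$ is zero unless $m=6j$, in which case it is one-dimensional. The coordinate $t$ of the base is a rational function on $S$ with polar divisor $6\bar C$. So $t^j$ is a section of $\cO_S(6j\bar C)$ with a pole of order exactly $6j$ along $\bar C$, and $\res_{6j}(t^j)\neq 0$ by Lemma \ref{seq}.
\end{proof}

We next determine the fundamental group and the integral homology of the complement.

\begin{lemma}\label{top}
The surface $U=Y\setminus D$ is simply connected, and $H_2(U;\bZ)$ is an even lattice with discriminant group $\bZ/n$.
\end{lemma}

\begin{proof}
Let $T\subset H^2(Y;\bZ)$ be the lattice spanned by the components of $D$; these are linearly independent. It contains the class of a fiber, hence also that of $\Theta_{n-1}$. So $T$ is the lattice generated by $O$ and all fiber components. It is the orthogonal sum of the unimodular lattice $\langle\Phi,O\rangle$ and the negative definite root lattices $E_8$ and $A_{n-1}$, so its discriminant group is $\bZ/n$.

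The torsion subgroup of $H^2(Y;\bZ)/T$ is the torsion subgroup of the Mordell--Weil group of $Y$, and the latter injects into the group of smooth points of any fiber; see \cite{SS}. For a fiber of type $II^*$ this group is $(\bC,+)$. Hence $T$ is primitive. As $H^2(Y;\bZ)$ is unimodular, the restriction $H^2(Y;\bZ)\to H^2(D;\bZ)$ is then surjective. Moreover, $H^1(D;\bZ)=0$ and $H^3(Y;\bZ)=0$. Therefore
\[
H_1(U;\bZ)\simeq H^3(Y,D;\bZ)=0,\qquad H_2(U;\bZ)\simeq H^2(Y,D;\bZ)\simeq T^\perp .
\]
The lattice $T^\perp$ has the same discriminant group as $T$, and it is even because $K_Y\in T$.

It now suffices to show that $\pi_1(U)$ is abelian. The map $t:U\to\bC$ has connected general fiber, and each of its fibers contains a point where $t$ is smooth. By \cite[Lemma 1.5]{No}, $\pi_1(U)$ is a quotient of the fundamental group of a general fiber, which is a once-punctured torus. At least one fiber of $t$ is a punctured nodal cubic. Its vanishing cycle is contractible in $U$. It is a non-separating simple closed curve on the punctured torus, so it represents a member of a basis of the free group of rank two. Hence $\pi_1(U)$ is cyclic.
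\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{family}]
By Proposition \ref{inv}, $X_{k,n}$ is Gorenstein of geometric genus $k$, and it is not smoothable for $n>10k+1$. Let $n\leq 10k+1$. By Propositions \ref{pair} and \ref{pink}, $X_{k,n}$ has a smoothing whose Milnor fiber has interior diffeomorphic to $U$. Substituting \eqref{Yinv} and \eqref{r} into \eqref{inertia}, we get
\[
(\mu_+,\mu_0,\mu_-)=\big(2k,\ 0,\ (10k+10)-(n+9)\big)=(2k,\ 0,\ 10k+1-n),
\]
in agreement with \eqref{DS} and \eqref{Steen}. The remaining assertions are Lemma \ref{top}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $k=0$, take the singularity $A_l$. For $k\geq 1$ and $0\leq l\leq 10k$, take $X_{k,10k+1-l}$ and apply Theorem \ref{family}. For $k\geq 1$ and $l>10k$, use Lemma \ref{hyp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The conditions in (a) and (b) are necessary by \eqref{DS}. They are sufficient by Theorem \ref{main}, together with Example \ref{smoothC}(a) for $\mu=0$.

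For (c), Theorem \ref{main} and Example \ref{smoothC}(b) provide Gorenstein smoothings with inertia indices $(2k,0,0)$, $(2,2g,19)$ and $(0,0,l)$, with $k$, $g$ and $l$ arbitrarily large. These force $a\geq 0$, $b\geq 0$ and $c\geq 0$, respectively.
\end{proof}

\begin{thebibliography}{KMM}

\bibitem[De]{De} A. Degtyarev, {\it Transcendental lattice of an extremal elliptic surface}, J. Algebraic Geom. 21 (2012), 413--444; arXiv:0907.1809.

\bibitem[Du]{Du} A. H. Durfee, {\it The signature of smoothings of complex surface singularities}, Math. Ann. 232 (1978), 85--98.

\bibitem[En]{En} M. Enokizono, {\it Durfee-type inequality for complete intersection surface singularities}, Duke Math. J. 170 (2021), 1--21.

\bibitem[KMM]{KMM} Y. Kawamata, K. Matsuda, K. Matsuki, {\it Introduction to the minimal model problem}, Adv. Stud. Pure Math. 10 (1987), 283--360.

\bibitem[KN]{KN} J. Koll\'ar, A. N\'emethi, {\it Durfee's conjecture on the signature of smoothings of surface singularities} (with an appendix by T. de Fernex), Ann. Sci. \'Ec. Norm. Sup\'er. (4) 50 (2017), 787--798; arXiv:1411.1039.

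\bibitem[Ko]{Ko} A. G. Kouchnirenko, {\it Poly\`edres de Newton et nombres de Milnor}, Invent. Math. 32 (1976), 1--31.

\bibitem[Lo]{Lo} E. Looijenga, {\it The smoothing components of a triangle singularity. II}, Math. Ann. 269 (1984), 357--387.

\bibitem[MT]{MT} M. Merle, B. Teissier, {\it Conditions d'adjonction, d'apr\`es Du Val}, in: S\'eminaire sur les singularit\'es des surfaces, Lecture Notes in Math. 777, Springer, 1980, 229--245.

\bibitem[No]{No} M. V. Nori, {\it Zariski's conjecture and related problems}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 16 (1983), 305--344.

\bibitem[P1]{P1} H. Pinkham, {\it Normal surface singularities with $\bC^*$ action}, Math. Ann. 227 (1977), 183--193.

\bibitem[P2]{P2} H. Pinkham, {\it Deformations of normal surface singularities with $\bC^*$ action}, Math. Ann. 232 (1978), 65--84.

\bibitem[P3]{P3} H. Pinkham, {\it Smoothings of the $D_{pqr}$ singularities, $p+q+r=22$}, Proc. Sympos. Pure Math. 40, Part 2 (1983), 373--377.

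\bibitem[Sa]{Sa} M. Saito, {\it Exponents and Newton polyhedra of isolated hypersurface singularities}, Math. Ann. 281 (1988), 411--417.

\bibitem[SS]{SS} M. Sch\"utt, T. Shioda, {\it Elliptic surfaces}, Adv. Stud. Pure Math. 60 (2010), 51--160; arXiv:0907.0298.

\bibitem[Sh]{Sh} T. Shioda, {\it Elliptic surfaces and Davenport--Stothers triples}, Comment. Math. Univ. St. Pauli 54 (2005), 49--68.

\bibitem[St]{St} J. H. M. Steenbrink, {\it Mixed Hodge structures associated with isolated singularities}, Proc. Sympos. Pure Math. 40, Part 2 (1983), 513--536.

\bibitem[SSW]{SSW} A. I. Stipsicz, Z. Szab\'o, J. Wahl, {\it Rational blowdowns and smoothings of surface singularities}, J. Topol. 1 (2008), 477--517.

\bibitem[Sto]{Sto} W. W. Stothers, {\it Polynomial identities and Hauptmoduln}, Quart. J. Math. Oxford (2) 32 (1981), 349--370.

\bibitem[Wa]{Wa} J. Wahl, {\it Smoothings of normal surface singularities}, Topology 20 (1981), 219--246.

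\bibitem[Wat]{Wat} K.-i. Watanabe, {\it Some remarks concerning Demazure's construction of normal graded rings}, Nagoya Math. J. 83 (1981), 203--211.

\end{thebibliography}

\end{document}
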